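\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Toda systems on the sphere]{Toda systems of arbitrary rank on the sphere: Existence and tetrahedral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the two-sphere the Leray--Schauder degree of a mean field Toda system is often zero, and a priori estimates alone do not produce a solution. We prove existence theorems on the sphere for every symmetrizable generalized Cartan matrix, in particular for all simple and all affine Lie algebras, with arbitrary metric and arbitrary positive potentials. The system is solvable at every non-critical parameter in $(0,24\pi)^n$, and at every non-critical parameter for which no two adjacent components exceed $16\pi$. The proof combines the Conley index with Smith theory: a count of the tetrahedrally symmetric solutions on the round sphere forces a solution for data with no symmetry. We also show that, for fixed data, the parameters without a solution form a set of density zero. Solvability at all non-critical parameters is not settled here.
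\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

This article is concerned with the solvability of the Toda system
\begin{equation}\label{toda}
\Delta_g u_i+\sum_{j=1}^n a_{ij}\rho_j\left(\frac{h_je^{u_j}}{\int_M h_je^{u_j}\dd V_g}-1\right)=0,\qquad \int_Mu_i\dd V_g=0,\qquad i=1,\dots,n.
\end{equation}
Here $(M,g)$ is a closed connected surface of area one, the $h_i$ are smooth positive functions, and $\rho=(\rho_1,\dots,\rho_n)\in(0,\infty)^n$. The matrix $A=(a_{ij})$ is a \emph{symmetrizable generalized Cartan matrix}. This means that $a_{ii}=2$, that the other entries are nonpositive integers, and that
\begin{equation}\label{sym}
B=(b_{ij}):=(d_ia_{ij})\quad\text{is symmetric for some }d_1,\dots,d_n>0.
\end{equation}
Two indices $i\ne j$ are \emph{adjacent} if $a_{ij}\neq0$. We call $\rho$ \emph{non-critical} if
\begin{equation}\label{block}
4\pi k_i<\rho_i<4\pi(k_i+1)\quad\text{for some integers }k_i\geq0,\qquad i=1,\dots,n.
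\end{equation}
The class \eqref{toda} contains the Toda systems of all simple and all affine Lie algebras. For example,
\begin{equation}\label{B2}
A=\begin{pmatrix}2&0&-2\\0&2&-2\\-1&-1&2\end{pmatrix}
\end{equation}
gives the $\mathbf B_2^{(1)}$ system studied by Cui--Wei--Yang--Zhang \cite{CWYZ}, without singular sources. Their parameters are twice ours, and their constraint $u_1+u_2+2u_3=0$ follows from \eqref{toda}.

Blow-up analysis shows that the solutions of \eqref{toda} are bounded a priori at non-critical parameters. This was done for $\mathbf A_2$ by Jost--Lin--Wang \cite{JLW}, for rank two by Lin--Wei--Yang--Zhang \cite{LWYZ}, for $\mathbf A_n,\mathbf B_n,\mathbf C_n,\mathbf G_2$ by Lin--Yang--Zhong \cite{LYZ}, and for several affine types in \cite{CWYZ,CNY}. The purpose of such estimates is to prove existence, by degree theory or by min-max methods.

Both methods work well in positive genus. For the $SU(3)$ system, Battaglia--Jevnikar--Malchiodi--Ruiz \cite{BJMR} obtained a solution at every non-critical parameter by retracting the surface onto two disjoint curves. The sphere has no such retractions, and the degree gives little information there. Indeed, Lee--Li--Wei--Yang--Zhang \cite{LLWYZ} recently computed the degree of the $SU(3)$ system in every block \eqref{block}. On the sphere it is the coefficient of $x^{k_1}y^{k_2}$ in $(1-x)(1-y)(1-xy)^2$, so it vanishes in all but ten blocks.

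The variational results on the sphere rest on a description of the low sublevels of the energy. The scalar equation was settled by Djadli \cite{Dj}. For $SU(3)$, Malchiodi--Ndiaye \cite{MN} treated the blocks $(k,0)$, Malchiodi--Ruiz \cite{MR13} the block $(1,1)$, and Jevnikar--Kallel--Malchiodi \cite{JKM} the blocks $(k,1)$. The last work already needs scale invariant Moser--Trudinger inequalities and a delicate study of a subset of a topological join, because the two components may concentrate at the same point. We are not aware of a corresponding theorem for three or more interacting components.

Our first result holds in every rank, and its proof does not describe the sublevels at all.

\begin{theorem}\label{main}
Let $M$ be the two-sphere with any metric of area one, let $A$ be a symmetrizable generalized Cartan matrix, and let $\rho$ satisfy \eqref{block}. Assume one of the following conditions.
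\begin{enumerate}[(a)]
\item $\min\{k_i,k_j\}\le3$ whenever $i$ and $j$ are adjacent.
\item $\min\{k_i,k_j\}\le5$ whenever $i$ and $j$ are adjacent, and no $k_i\geq6$ is congruent to $0$ or $1$ modulo $6$.
\end{enumerate}
Then \eqref{toda} has a solution for all smooth positive $h_1,\dots,h_n$. In particular, \eqref{toda} is solvable at every non-critical $\rho\in(0,24\pi)^n$.
\end{theorem}

Condition (a) contains the spherical case of \cite{Dj,MN,MR13,JKM}. For the system of \cite{CWYZ} we obtain the following.

\begin{corollary}
The $\mathbf B_2^{(1)}$ system \eqref{toda}, \eqref{B2} on the sphere has a solution at each non-critical $\rho$ such that
\[
\rho_3<16\pi,\qquad\text{or}\qquad\max\{\rho_1,\rho_2\}<16\pi,\qquad\text{or}\qquad\max\{\rho_1,\rho_2,\rho_3\}<24\pi.
\]
\end{corollary}

The second result deals with the opposite regime, in which all parameters are large.

\begin{theorem}\label{dense}
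Fix a closed surface $(M,g)$, smooth positive $h_1,\dots,h_n$, and any real matrix $A$ satisfying \eqref{sym}. Let $\mathcal E\subset(0,\infty)^n$ be the set of parameters for which \eqref{toda} has no solution. For every closed cone $\mathcal C\subset(0,\infty)^n\cup\{0\}$ and every $q>0$, the outer Lebesgue measure satisfies
\[
\big|\{\rho\in\mathcal E\cap\mathcal C:\ |\rho|\geq R\}\big|=O(R^{-q})\qquad\text{as }R\to\infty.
\]
In particular, $\mathcal E$ has density zero in $(0,\infty)^n$.
\end{theorem}

\begin{rmk}
One expects \eqref{toda} to be solvable on the sphere at all non-critical parameters; for $SU(3)$ see the introduction of \cite{JKM}. We do not prove this. Theorem \ref{main} restricts one parameter on each edge of the Dynkin diagram, and the exceptional set in Theorem \ref{dense} depends on $g$ and $h$.
\end{rmk}

We now explain the proof of Theorem \ref{main}. Let $\T_h\subset O(3)$ be the group of order $24$ generated by the sign changes and the cyclic permutations of the three coordinates. Let $\T=\T_h\cap SO(3)$ be the rotation group of the tetrahedron. These groups have two useful properties:
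\begin{enumerate}[(i)]
\item each has a normal $2$-subgroup of index $3$, formed by its diagonal matrices;
\item every orbit of $\T$ on $\Sp$ has at least $4$ points, and every orbit of $\T_h$ has at least $6$.
\end{enumerate}
Suppose that \eqref{toda} has no solution for some $h$. Then its Conley index is contractible, and it remains so when $h$ is deformed to $1$. By (i) and Smith theory, the degree in the class of $\T$-invariant or $\T_h$-invariant functions must vanish. By (ii), a component with small mass cannot cause a loss of compactness in this class, so we can switch it off. The remaining components are uncoupled, and their degree turns out to be nonzero.

The topological step is the elementary direction of Oliver's fixed point theorem \cite{Ol}, which Kahn--Saks--Sturtevant \cite{KSS} used in a similar way to exclude contractibility in a combinatorial problem. For Toda systems, Malchiodi--Ruiz \cite{MR15} used the exchange of two components to find the parity of the degree when $k_1=k_2$. Here symmetry is used to detect solutions that the total degree does not see.

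\begin{rmk}
Property (ii) explains the number $24\pi=6\cdot4\pi$. The only finite subgroups of $O(3)$ whose orbits all have more than six points are the two icosahedral groups. Neither has a normal $p$-subgroup with cyclic quotient, so the argument does not apply to them.
\end{rmk}

The argument needs the following compactness statement. We include a proof, since the works cited above cover only particular matrices. It follows their scheme of bubble trees, Pohozaev identities and monodromy.

\begin{theorem}\label{compact}
Let $A$ be a symmetrizable generalized Cartan matrix. Let $u^\nu$ solve \eqref{toda} with parameters $\rho^\nu\to\rho$ in $[0,\infty)^n$ and potentials $h_i^\nu\to h_i>0$ in $C^2(M)$. Suppose that $\|u^\nu\|_{C^0}\to\infty$. Then, along a subsequence, there are an index $i$, a nonempty finite set $S_i\subset M$ and positive integers $\sigma_i(p)$ such that
\[
\frac{\rho_i^\nu h^\nu_ie^{u^\nu_i}}{\int_Mh_i^\nu e^{u_i^\nu}\dd V_g}\dd V_g\rightharpoonup4\pi\sum_{p\in S_i}\sigma_i(p)\delta_p.
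\]
\end{theorem}

The article is organized as follows. Section \ref{s2} contains the bubbling analysis and the proof of Theorem \ref{compact}. In Section \ref{s3} we attach a finite complex to \eqref{toda}. In Section \ref{s4} we compute the symmetric degrees and prove Theorem \ref{main}. Section \ref{s5} proves Theorem \ref{dense}. The appendix determines the total masses of entire solutions modulo integers.

We pass to subsequences without changing notation. For a mass vector $\xi\in[0,\infty)^n$ we write $|\xi|=\sum_i\xi_i$. The disc with center $x$ and radius $r$ is $D(x,r)$.

\section{Bubbling analysis and local masses}\label{s2}

We begin with a fact from linear algebra.

\begin{lemma}\label{linear}
Let $\xi\in[0,\infty)^n$ and suppose that $(A\xi)_i>0$ for all $i$ in a set $Z$. Then $\xi_i>0$ and $\sum_{j\in Z}b_{ij}\xi_j>0$ for $i\in Z$, and $(b_{ij})_{i,j\in Z}$ is positive definite.
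\end{lemma}
\begin{proof}
The first two claims hold because $b_{ij}\le0$ for $i\ne j$. The third follows from the identity
\[
\sum_{i,j}b_{ij}\xi_i\xi_jy_iy_j=\sum_i\xi_i\Big(\sum_jb_{ij}\xi_j\Big)y_i^2-\sum_{i<j}b_{ij}\xi_i\xi_j(y_i-y_j)^2,
\]
in which all indices run over $Z$.
\end{proof}

\begin{definition}
Let $\Omega$ be a disc or $\R^2$, and let $U^\nu=(U^\nu_1,\dots,U_n^\nu)$ be smooth on domains $\Omega_\nu$ exhausting $\Omega$. The sequence is \emph{admissible} if $\Delta U_i^\nu+\sum_ja_{ij}e^{U_j^\nu}=f_i^\nu$ and, for some constant $\Lambda$,
\begin{equation}\label{adm}
|f_i^\nu|\le\Lambda,\qquad\int_{\Omega_\nu}e^{U_i^\nu}\le\Lambda,\qquad\int_{D(x,r)}|\nabla U_i^\nu|\le\Lambda r\quad\text{for all }D(x,r)\subset\Omega_\nu.
\end{equation}
We put $m_i^\nu=\frac1{4\pi}e^{U_i^\nu}\dd x$ and assume that $m^\nu\rightharpoonup m$. The \emph{local mass} at $p\in\Omega$ is $\sigma(p)=m(\{p\})\in[0,\infty)^n$.
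\end{definition}

If $x_\nu\to p\in\Omega$ and $r_\nu\to0$, then $U^\nu(x_\nu+r_\nu y)+2\log r_\nu$ is admissible in $\R^2$, with right-hand side tending to zero.

We have $-\Delta U_i^\nu\le2e^{U_i^\nu}+\Lambda$. The Brezis--Merle estimate \cite{BM}, followed by interior elliptic estimates and the last bound in \eqref{adm}, therefore gives for $r\le1$
\begin{equation}\label{eps}
|m^\nu(D(x,2r))|\le\tfrac14\quad\Longrightarrow\quad r^2e^{U_i^\nu}+r|\nabla U_i^\nu|\le C\quad\text{in }D(x,r).
\end{equation}
Hence $S=\{p:\sigma(p)\neq0\}$ is finite, $|\sigma(p)|\geq\frac14$ on $S$, and $\nabla U^\nu$ is locally bounded in $\Omega\setminus S$. There is a set $J$ of indices such that, locally uniformly in $\Omega\setminus S$, we have $U_i^\nu\to U_i$ for $i\in J$ and $U_i^\nu\to-\infty$ for $i\notin J$. For $i\in J$ the convergence also holds in $L^1_{\rm loc}(\Omega)$ by \eqref{adm}. Thus
\begin{equation}\label{limit}
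\Delta U_i+\sum_{j\in J}a_{ij}e^{U_j}=f_i-4\pi\sum_{p\in S}(A\sigma(p))_i\,\delta_p,\qquad i\in J,
\end{equation}
where $f_i$ is the weak limit of $f_i^\nu$.

\begin{lemma}[Pohozaev identity]\label{poh}
Let $x_\nu\to p\in\Omega$ and $t_\nu\to0$. Suppose that $m^\nu(D(x_\nu,Lt_\nu))\to\xi$ for every $L>0$. Then
\begin{equation}\label{P}
P(\xi):=\sum_id_i\xi_i\big((A\xi)_i-2\big)=0.
\end{equation}
In particular $P(\sigma(p))=0$.
\end{lemma}
\begin{proof}
Fix a small disc $D$ centered at $p$. By \eqref{adm}, near $p$ we have
\[
\nabla U_i^\nu(x)=-2\sum_ja_{ij}\int_D\frac{x-y}{|x-y|^2}\dd m_j^\nu(y)+O(1).
\]
Let $X(x)=(x-x_\nu)\zeta((x-x_\nu)/t_\nu)$, where $\zeta\in C_c^\infty(\R^2)$ equals $1$ near $0$. We expand $\sum_id_i\int\operatorname{div}(Xe^{U_i^\nu})=0$ and use the symmetry of $B$ to get
\[
\sum_id_i\int\operatorname{div}X\dd m_i^\nu=\sum_{i,j}b_{ij}\iint_{D\times D}\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\dd m_i^\nu(x)\dd m_j^\nu(y)+O(t_\nu).
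\]
The kernel and $\operatorname{div}X$ are uniformly bounded, and the annulus $t_\nu/L\le|x-x_\nu|\le Lt_\nu$ has mass $o(1)$. For large $L$ the kernel is $1$ if both points lie in the inner disc, $0$ if both lie outside the outer disc, and $O(L^{-2})$ if the annulus separates them. Letting $\nu\to\infty$ and then $L\to\infty$ gives \eqref{P}. For the last claim take $x_\nu=p$ and let $t_\nu\to0$ slowly.
\end{proof}

\begin{lemma}\label{sing}
Let $V_i$, $i\in J$, be defined near $0$, with $V_i$ and $e^{V_i}$ integrable, and
\[
\Delta V_i+\sum_{j\in J}a_{ij}e^{V_j}=f_i+4\pi\gamma_i\delta_0,\qquad f_i\in L^\infty.
\]
Suppose that some $\xi\in[0,\infty)^n$ satisfies $(A\xi)_i>0$ whenever $\gamma_i=-1$. Then all $\gamma_i>-1$. Moreover $\tilde V_i=V_i-2\gamma_i\log|x|$ is continuous at $0$, and $|x||\nabla\tilde V_i|\to0$ as $x\to0$.
\end{lemma}
\begin{proof}
Let $w_i(s)$ be the mean of $V_i+2\log|x|$ on $|x|=e^s$, and put $\epsilon_j(s)=\frac1{4\pi}\int_{D(0,e^s)}e^{V_j}$. Then
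\[
w_i'(s)=2(1+\gamma_i)-2\sum_{j\in J}a_{ij}\epsilon_j(s)+O(e^{2s}).
\]
By Jensen's inequality $e^{w_i}$ is integrable near $-\infty$, so $\gamma_i\geq-1$. Let $Z=\{i\in J:\gamma_i=-1\}$. Since $\Delta\tilde V_j\in L^1$, the function $e^{\tilde V_j}$ lies locally in every $L^q$ with $q<\infty$ \cite{BM}. So for $j\in J\setminus Z$ we have $e^{V_j}\in L^q$ for some $q>1$, and $\epsilon_j(s)=O(e^{\delta s})$ for some $\delta\in(0,2)$.

Suppose that $Z\ne\emptyset$. By Lemma \ref{linear}, $\xi_j>0$ and $\sum_{i\in Z}d_i\xi_ia_{ij}>0$ for $j\in Z$. Hence $\sum_{i\in Z}d_i\xi_iw_i'\le Ce^{\delta s}$, and $\sum_{i\in Z}d_i\xi_iw_i$ is bounded below near $-\infty$. This contradicts the integrability of the $e^{w_i}$. Therefore $Z=\emptyset$, and $\tilde V_i\in W^{2,q}_{\rm loc}$ is continuous. Finally $|x|^2\Delta\tilde V_i\to0$, and the gradient estimate on $D(x,|x|/2)$ gives the last claim.
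\end{proof}

Lemma \ref{sing} applies to \eqref{limit} at each $p\in S$, with $\xi=\sigma(p)$. It gives
\begin{equation}\label{less}
(A\sigma(p))_i<1\qquad\text{for all }i\in J.
\end{equation}

\begin{proposition}\label{integer}
All local masses of admissible sequences belong to $\Z^n$.
\end{proposition}
\begin{proof}
Put $\eta=(10\max|a_{ij}|)^{-1}$. We argue by induction on $\lfloor|\sigma|/\eta\rfloor$, where $\sigma=\sigma(p)$. If $|\sigma|<\frac14$, then $\sigma=0$. So let $|\sigma|\geq\frac14$.
\smallskip

\noindent\textbf{Step 1.} Fix a closed disc $\overline D$ centered at $p$ with $|m(\overline D\setminus\{p\})|<\eta$. Among the discs in $\overline D$ of total $m^\nu$-mass at least $|\sigma|-\eta$, let $D(x_\nu,r_\nu)$ have the least radius. Then $r_\nu\to0$ and $x_\nu\to p$. Rescale at $(x_\nu,r_\nu)$, and let $\tilde m$ be the limit measure on $\R^2$. By minimality, each atom of $\tilde m$ has total mass at most $|\sigma|-\eta$. So it belongs to $\Z^n$ by induction. Lemma \ref{entire}, applied to the limit system \eqref{limit} of the rescaled sequence, now shows that
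\[
\tau:=\tilde m(\R^2)\in\Z^n.
\]
The vector $\epsilon=\sigma-\tau$ has nonnegative entries, and $|\epsilon|\le\eta$. It remains to show that $\epsilon=0$.
\smallskip

\noindent\textbf{Step 2.} Choose $r_\nu\ll s_\nu\ll t_\nu\to0$ such that, for every $L>0$,
\[
m^\nu(D(x_\nu,Ls_\nu))\to\tau,\qquad m^\nu(D(x_\nu,Lt_\nu))\to\sigma.
\]
Then $P(\tau)=P(\sigma)=0$ by Lemma \ref{poh}. By \eqref{eps}, $|x-x_\nu||\nabla U^\nu|\le C$ for $s_\nu/2\le|x-x_\nu|\le2t_\nu$. Let $w_i(s)$ be the mean of $U_i^\nu+2\log|x-x_\nu|$ on $|x-x_\nu|=e^s$, for $s\in I_\nu=[\log s_\nu,\log t_\nu]$. The gradient bound shows that $e^{w_i}\to0$ at both ends of $I_\nu$, and that $\epsilon_i\le C\int_{I_\nu}e^{w_i}\dd s+o(1)$. Moreover
\[
w_i'(s)=2-2\big(Am^\nu(D(x_\nu,e^s))\big)_i+o(1),
\]
so $|w_i'-2(1-(A\tau)_i)|\le1$ on $I_\nu$ for large $\nu$. If the integer $(A\tau)_i$ is not $1$, then $|w_i'|\geq1$ on $I_\nu$, and therefore $\epsilon_i=0$. Thus $\epsilon$ is supported in $Z=\{i:(A\tau)_i=1\}$, and
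\[
0=P(\sigma)-P(\tau)=2\sum_id_i\epsilon_i\big((A\tau)_i-1\big)+\sum_{i,j}b_{ij}\epsilon_i\epsilon_j=\sum_{i,j\in Z}b_{ij}\epsilon_i\epsilon_j.
\]
Lemma \ref{linear} with $\xi=\tau$ gives $\epsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Components with $\rho_j^\nu=0$ do not affect the others, so we may assume that all $\rho_j^\nu>0$. Let $F_i^\nu=\rho_i^\nu h_i^\nu e^{u_i^\nu}/\int_Mh_i^\nu e^{u_i^\nu}$. In a chart with $g=e^\varphi|\mathrm dx|^2$, the functions $U_i^\nu=\log F_i^\nu+\varphi$ form an admissible sequence. The last bound in \eqref{adm} follows from Green's representation, since the gradient of the Green function is $O(1/\operatorname{dist})$.

Let $S\subset M$ be the finite set of points with nonzero local mass. If $S$ were empty, the $F_i^\nu$ would be bounded by \eqref{eps}, and so would $u^\nu$. Take $p\in S$. Since $P(\sigma(p))=0$, some $i$ has $\sigma_i(p)>0$ and $(A\sigma(p))_i\geq2$. By \eqref{less}, $F_i^\nu\to0$ in a punctured neighborhood of $p$. As $\nabla\log F_i^\nu$ is locally bounded on the connected set $M\setminus S$, we get $F_i^\nu\to0$ locally uniformly there. The theorem now follows from Proposition \ref{integer}.
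\end{proof}

\section{Finite dimensional reduction and Conley index}\label{s3}

In this section and the next, $M=\Sp$ and $\rho$ is non-critical. We may assume that $g$ is the round metric $g_0$ of area one. Indeed, after a diffeomorphism $g=fg_0$. If $\Delta_{g_0}\psi=f-1$, the substitution $u_i=\tilde u_i+(A\rho)_i\psi+\mathrm{const}$ turns \eqref{toda} into the same system for $g_0$, with potentials $fh_ie^{(A\rho)_i\psi}$.

Let $X$ be the space of continuous maps $\Sp\to\R^n$ with mean zero, with the supremum norm. Let $\mathcal G=(-\Delta)^{-1}$, extended by zero on the constants. For $s\in[0,1]$ let $h_i^s$ be the $s$-th power of $h_i$, and set
\[
\mu_i=\mu_i(s,u)=\frac{h_i^se^{u_i}}{\int h_i^se^{u_i}},\qquad K_s(u)_i=\sum_ja_{ij}\rho_j\,\mathcal G\mu_j.
\]
Thus \eqref{toda} reads $u=K_1(u)$, while $K_0$ commutes with $O(3)$. Fix $\varepsilon\in(0,1)$ such that $t\rho$ is non-critical for all $t\in[1-\varepsilon,1]$. By Theorem \ref{compact} there is $R$ such that
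\begin{equation}\label{R}
u=tK_s(u),\quad s\in[0,1],\quad t\in[1-\varepsilon,1]\qquad\Longrightarrow\qquad\|u\|<R.
\end{equation}
For a subgroup $G\subset\T_h$, a superscript $G$ denotes the set of $G$-fixed points. We define the \emph{symmetric degree}
\[
\deg_G(\rho)=\deg_{LS}\big(I-K_0,\ \{u\in X^G:\|u\|<R\},\ 0\big).
\]

\begin{proposition}\label{index}
There is a finite pointed $\T_h$-CW complex $\mathcal I$ with the following properties.
\begin{enumerate}[(1)]
\item For every subgroup $G\subset\T_h$, we have $\chi(\mathcal I^G)-1=\deg_G(\rho)$.
\item If \eqref{toda} has no solution, then $\mathcal I$ is contractible as a space without group action.
\end{enumerate}
\end{proposition}

We use three standard facts about the Conley index of an isolated invariant set of $\dot u=-Y(u)$ in a finite dimensional space. The index is invariant under continuation, and the index of the empty set is a point \cite{Co}. Its reduced Euler characteristic is the Brouwer degree of $Y$ on an isolating neighborhood \cite{Mc}.

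To treat all matrices $A$ at once we work with the free energy, as in \cite{CSW}. The use of a second functional with a slightly smaller parameter is modeled on Lucia's deformation lemma \cite{Lu}.

\begin{proof}
\textbf{Step 1. A gradient structure.} Let $X_N\subset X$ consist of the maps whose components are sums of spherical harmonics of degrees $1,\dots,N$. Let $P_N$ be the $L^2$ projection onto these harmonics. The maps $K_s$ send bounded subsets of $X$ to bounded subsets of $H^2$. Hence
\begin{equation}\label{approx}
P_NK_s\to K_s\quad\text{uniformly in $s$ and on bounded subsets of }X.
\end{equation}
On $X_N$ define
\[
\mathcal S_s=\sum_id_i\rho_i\int\mu_i\log\frac{\mu_i}{h_i^s},\qquad F_{s,t}=\mathcal S_s-\frac t2\sum_{i,j}b_{ij}\rho_i\rho_j\int\mu_i\,P_N\mathcal G\mu_j.
\]
We give $X_N$ the Riemannian metric
\[
\langle\phi,\psi\rangle_{s,u}=\sum_id_i\rho_i\Big(\int\mu_i\phi_i\psi_i-\int\mu_i\phi_i\int\mu_i\psi_i\Big).
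\]
The derivative of $\mu_i$ in the direction $\phi$ is $\mu_i(\phi_i-\int\mu_i\phi_i)$. Since $B$ is symmetric, the gradient in this metric is
\begin{equation}\label{grad}
\nabla F_{s,t}(u)=u-tP_NK_s(u).
\end{equation}

Each term of $\mathcal S_s$ is bounded below, so a bound on $\mathcal S_s$ bounds every $\int\mu_i\log\mu_i$. We claim that for fixed $N$ the sets $\{(s,u):\mathcal S_s(u)\le C\}$ are compact. Otherwise some component of a sequence in such a set has the form $r_\nu v_\nu$, with $r_\nu\to\infty$ and $v_\nu\to v\ne0$. The corresponding densities concentrate on the set where $v$ is maximal. This set has measure zero, because $v$ is analytic and nonconstant. That contradicts the uniform integrability given by the entropy bound.
\smallskip

\noindent\textbf{Step 2. Critical points of bounded entropy.} Write $\Phi=F_{s,1}$ and $\Psi=F_{s,1-\varepsilon}$. Then
\begin{equation}\label{ent}
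\varepsilon\,\mathcal S_s=\Psi-(1-\varepsilon)\Phi.
\end{equation}
Choose $L$, independent of $N$ and $s$, such that $|\Phi|,|\Psi|<L-1$ on $\{u\in X_N:\|u\|\le R\}$. We claim that for large $N$, and all $s\in[0,1]$ and $t\in[1-\varepsilon,1]$,
\begin{equation}\label{crit}
\nabla F_{s,t}(u)=0,\quad\mathcal S_s(u)\le2(L+1)/\varepsilon\qquad\Longrightarrow\qquad\|u\|<R.
\end{equation}
Consider a sequence of such critical points with $N\to\infty$. The inequality $\int\mu\varphi\le\int\mu\log\mu+\log\int e^\varphi$ and the Moser--Trudinger inequality bound $\mu_i$ in $H^{-1}$. By \eqref{grad}, $u$ is bounded in $H^1$. The Moser--Trudinger and Jensen inequalities then bound $\mu_i$ in $L^2$, so $u$ is bounded in $H^2$. By \eqref{approx}, a subsequence converges in $X$ to a solution of $u=tK_s(u)$. Now \eqref{crit} follows from \eqref{R}.

If \eqref{toda} has no solution, the same argument shows that for large $N$ there is no such critical point with $s=t=1$. We fix $N$ so large that these conclusions hold. By \eqref{approx} we may also assume that, for every $G$, the number $\deg_G(\rho)$ is the Brouwer degree of $I-P_NK_0$ on the ball of radius $R$ in $X_N^G$.
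\smallskip

\noindent\textbf{Step 3. An isolating neighborhood.} Let
\[
W_s=\{u\in X_N:\ \Phi(u)\geq-L,\ \Psi(u)\le L\}.
\]
By \eqref{ent} and Step 1, $\{(s,u):u\in W_s\}$ is compact. Let $\Sigma\subset\R^2$ be the closed unit neighborhood of the boundary of the quadrant $[-L,\infty)\times(-\infty,L]$. If $(\Phi(u),\Psi(u))\in\Sigma$, then $\mathcal S_s(u)\le2(L+1)/\varepsilon$ and $\|u\|>R$. So by \eqref{crit},
\begin{equation}\label{convex}
\text{no convex combination of $\nabla\Phi$ and $\nabla\Psi$ vanishes where }(\Phi,\Psi)\in\Sigma.
\end{equation}
In particular, the angle $\theta$ between the two gradients satisfies $\cos\theta>-1$ there. Let $\zeta:\R^2\to[0,1]$ be smooth, supported in $\Sigma$, and equal to $1$ within distance $\frac12$ of the boundary of the quadrant. Define
\[
Y_s=\nabla\Phi+\zeta(\Phi,\Psi)\frac{|\nabla\Phi|}{|\nabla\Psi|}\nabla\Psi.
\]
This field is smooth in $(s,u)$, and $Y_0$ commutes with $O(3)$. We have
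\begin{align*}
\mathrm d\Phi(Y_s)&=|\nabla\Phi|^2(1+\zeta\cos\theta)>0&&\text{wherever }\nabla\Phi\neq0,\\
\mathrm d\Psi(Y_s)&=|\nabla\Phi||\nabla\Psi|(1+\cos\theta)>0&&\text{wherever }\zeta=1.
\end{align*}
An orbit of $\dot u=-Y_s(u)$ through a point of $W_s$ with $\Phi=-L$ therefore leaves $W_s$ at once in forward time. Through a point with $\Psi=L$ it leaves at once in backward time. So the maximal invariant set in $W_s$ lies in $\{\Phi>-L,\ \Psi<L\}$, and these invariant sets are related by continuation for $s\in[0,1]$. Moreover $W_s$ and $W_s^-=W_s\cap\{\Phi=-L\}$ form an index pair.

For $s=0$ this pair is $\T_h$-invariant. We may move the levels $-L$ and $L$ slightly without changing the invariant set. By Sard's theorem we can thus arrange that $W_0$ is a compact manifold with corners and $W_0^-$ is a face. By equivariant triangulation \cite{Il}, $W_0/W_0^-$ is $\T_h$-homotopy equivalent to a finite pointed $\T_h$-CW complex $\mathcal I$; see also \cite{Ge}.
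\smallskip

\noindent\textbf{Step 4. Conclusion.} The fixed set $\mathcal I^G$ is the Conley index of the flow restricted to $X_N^G$. Hence $\chi(\mathcal I^G)-1$ is the degree of $Y_0$ on $X_N^G\cap\{\Phi>-L,\ \Psi<L\}$. By \eqref{convex}, the linear homotopy from $Y_0$ to $\nabla\Phi=I-P_NK_0$ has no zero on the boundary. By \eqref{crit} and excision, this degree is $\deg_G(\rho)$. This proves (1).

If \eqref{toda} has no solution, then by Step 2 the function $\Phi$ has no critical point in $W_1$. It decreases at a uniform rate along orbits in this compact set, so the maximal invariant set in $W_1$ is empty. Continuation to $s=0$ proves (2).
\end{proof}

\section{Symmetric degrees and proof of Theorem \ref{main}}\label{s4}

\begin{proposition}\label{criterion}
If $\deg_{\T}(\rho)\ne0$ or $\deg_{\T_h}(\rho)\neq0$, then \eqref{toda} has a solution for all smooth positive $h_1,\dots,h_n$.
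\end{proposition}
\begin{proof}
Suppose that there is no solution for some $h$. Then the complex $\mathcal I$ of Proposition \ref{index} is contractible. Let $G$ be $\T$ or $\T_h$, and let $H$ be its subgroup of diagonal matrices. It is a normal $2$-subgroup, and $G/H\cong\Z/3$.

By Smith's theorem \cite[Chapter III]{Br}, the fixed set of a finite $2$-group acting on a finite $\mathbb F_2$-acyclic complex is $\mathbb F_2$-acyclic. So $\mathcal I^H$ is $\mathbb F_2$-acyclic, and being a finite complex it is also $\mathbb Q$-acyclic. A generator of $G/H$ thus acts on $\mathcal I^H$ with Lefschetz number $1$. Computed on cellular chains, this number is the Euler characteristic of the fixed set $\mathcal I^G$. Hence $\deg_G(\rho)=0$.
\end{proof}

Put $\ell(\T)=4$ and $\ell(\T_h)=6$. Every orbit of $G$ on $\Sp$ has at least $\ell(G)$ points. Indeed, the orbit of a point with one or two nonzero coordinates has $6$ or $12$ points. If all three coordinates are nonzero, the diagonal matrices alone give $4$ points for $\T$ and $8$ for $\T_h$.

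Let $\delta_G(k)$ be the symmetric degree of the scalar equation, that is, for $n=1$ and $4\pi k<\rho<4\pi(k+1)$.

\begin{lemma}\label{product}
Let $G$ be $\T$ or $\T_h$, and let $I_0=\{i:k_i\geq\ell(G)\}$. If no two elements of $I_0$ are adjacent, then
\[
\deg_G(\rho)=\prod_{i\in I_0}\delta_G(k_i).
\]
\end{lemma}
\begin{proof}
For $j\notin I_0$ replace $\rho_j$ by $t\rho_j$, where $t\in[0,1]$. We claim that the $G$-invariant solutions with $h\equiv1$ stay bounded. Otherwise Theorem \ref{compact} gives an index $i$ and a limit measure $4\pi\sum\sigma_i(p)\delta_p$. This measure is nonzero and $G$-invariant. So the limit of the $i$-th parameter is $4\pi$ times an integer that is at least $\ell(G)$. For $i\in I_0$ this is impossible because $\rho$ is non-critical. For $i\notin I_0$ it is impossible because $\rho_i<4\pi\ell(G)$.

We may therefore compute the degree at $t=0$. There the map has the components
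\[
u_i-2\rho_i\mathcal G\mu_i\quad(i\in I_0),\qquad u_j-\sum_{i\in I_0}a_{ji}\rho_i\mathcal G\mu_i\quad(j\notin I_0).
\]
The equations in the first group are uncoupled and have bounded solution sets. Hence the sums in the second group can be deformed to zero, and the product formula for the degree applies.
\end{proof}

To find $\delta_G$ we use the following theorem of Chen--Lin \cite{CL}. Let $\hat M$ be a closed Riemann surface with a smooth metric of area one and Green function $\hat G$. Let $q_1,\dots,q_m$ be distinct points, let $\alpha_l>-1$, and put $\hat H=\exp(-4\pi\sum_l\alpha_l\hat G(\cdot,q_l))$. Suppose that $\lambda/8\pi$ is not the sum of a nonnegative integer and some of the numbers $1+\alpha_l$. Then the Leray--Schauder degree of
\begin{equation}\label{CLeq}
\Delta v+\lambda\Big(\frac{\hat He^v}{\int\hat He^v}-1\Big)=0\quad\text{on }\hat M
\end{equation}
is the sum of the coefficients of the powers $x^a$ with $a<\lambda/8\pi$ in
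\begin{equation}\label{CLseries}
(1-x)^{\chi(\hat M)-m}\prod_{l=1}^m(1-x^{1+\alpha_l}).
\end{equation}

\begin{lemma}\label{scalar}
Let $k\geq2$ and $j=\lfloor k/2\rfloor$. Then
\[
\delta_{\T}(k)=2\cos\frac{j\pi}3\ne0,\qquad\delta_{\T_h}(k)\equiv\delta_{\T}(k)\pmod2.
\]
In particular $\delta_{\T_h}(k)$ is odd unless $k\equiv0,1\pmod6$.
\end{lemma}
\begin{proof}
The quotient $\hat M=\Sp/\T$ is a Riemann sphere. The projection $\varpi$ is holomorphic of degree $12$, with branching orders $3,3,2$ over three points $q_1,q_2,q_3$. Give $\hat M$ a smooth conformal metric with area form $\mathrm d\hat V$ and area one. Take $(\alpha_1,\alpha_2,\alpha_3)=(-\frac23,-\frac23,-\frac12)$. Then $\varpi^*(\hat H\dd\hat V)$ is a smooth positive area form on $\Sp$. Define smooth $\T$-invariant functions $\psi$ and $h>0$ by
\[
-\Delta\psi\dd V=2\rho\big(\tfrac1{12}\varpi^*\mathrm d\hat V-\mathrm dV\big),\qquad he^\psi\dd V=\varpi^*(\hat H\dd\hat V).
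\]
By \eqref{R}, we may compute $\delta_\T(k)$ with this potential $h$ in place of $1$. Modulo constants, the affine isomorphism $v\mapsto\psi+v\circ\varpi$ conjugates the fixed point map of \eqref{CLeq}, with $\lambda=\rho/6$, to the map $K_1$ on $X^{\T}$. So the two degrees agree.

With $y=x^{1/6}$, the series \eqref{CLseries} is $(1-y^2)^2/(1+y^3)$. We must add its coefficients with exponents below $\rho/8\pi$, that is, up to $y^j$. Hence $\delta_\T(k)$ is the coefficient of $y^j$ in
\[
\frac{(1-y^2)^2}{(1+y^3)(1-y)}=\frac{1-y^2}{1-y+y^2}=1+2\sum_{l\geq1}y^l\cos\frac{l\pi}3.
\]

For the congruence, apply Proposition \ref{index} with $n=1$. The group $\T_h/\T\cong\Z/2$ acts on the finite complex $\mathcal I^{\T}$ with fixed set $\mathcal I^{\T_h}$. The other cells come in pairs, so the two Euler characteristics have the same parity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
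Under (a), no two indices with $k_i\geq4$ are adjacent. Lemmas \ref{product} and \ref{scalar} give $\deg_\T(\rho)\neq0$. Under (b), no two indices with $k_i\geq6$ are adjacent, and the same lemmas show that $\deg_{\T_h}(\rho)$ is odd. In both cases Proposition \ref{criterion} gives a solution.
\end{proof}

\begin{rmk}
For $\rho\in(0,24\pi)^n$ the product in Lemma \ref{product} is empty, and $\deg_{\T_h}(\rho)=1$. This case does not use the Chen--Lin formula.
\end{rmk}

\section{Large parameters and proof of Theorem \ref{dense}}\label{s5}

We construct an accurate approximate solution and correct it away from the resonances of the linearized operator. This way of avoiding resonances goes back to Malchiodi--Montenegro \cite{MM}.

Write $\rho=t\omega$ with $\sum_i\omega_i=1$. For $\rho\in\mathcal C\setminus\{0\}$, the vector $\omega$ ranges over a compact subset of $(0,\infty)^n$. All constants below are uniform in $\omega$. We may assume that $A\neq0$. Let $E$ be the range of $A$, let $\Pi$ be the orthogonal projection of $\R^n$ onto $E$, and let $\mathsf D=\operatorname{diag}(d_i)$. Since $\mathsf DA$ is symmetric, the formula $\mathsf B(Ax)=\Pi\mathsf Dx$ defines a symmetric invertible map $\mathsf B:E\to E$.

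Let $\mathcal H^m$ be the space of $E$-valued $H^m$ functions with mean zero. For $u\in\mathcal H^2$, system \eqref{toda} is equivalent to
\[
\mathcal F_t(u):=\mathsf B\Delta u+t\mathcal N(u)=0,\qquad\mathcal N(u)=\Pi\big(c_i(\mu_i-1)\big)_{i=1}^n,
\]
where $c_i=d_i\omega_i$ and $\mu_i=h_ie^{u_i}/\int h_ie^{u_i}$. We have
\[
\int\mathcal N'(u)\phi\cdot\psi=\sum_ic_i\Big(\int\mu_i\phi_i\psi_i-\int\mu_i\phi_i\int\mu_i\psi_i\Big).
\]
So $\mathcal N'(u)$ is symmetric and coercive on $\mathcal H^0$. If $u$ is smooth, $\mathcal N'(u)$ is multiplication by a smooth positive definite matrix, plus an operator of finite rank with smooth range. It is then invertible on every $\mathcal H^m$.
\smallskip

\noindent\textbf{Step 1. A zero of $\mathcal N$.} The function $\mathsf e(x,y)=\sum_ic_i(h_i(x)e^{y_i}-y_i)$ has positive definite Hessian in $y\in\R^n$, and $\mathsf e\geq c|y|-C$. For $a\in E^\perp$ let $y(x,a)$ be its minimum point on $a+E$; it is smooth in $(x,a)$. The function $a\mapsto\int_M\mathsf e(x,y(x,a))$ is coercive, and we fix $a$ at which it is minimal. Then $y=y(\cdot,a)$ minimizes $\int\mathsf e(x,y(x))$ among all continuous maps with values in some translate of $E$. Variations by constants and by $E$-valued maps give
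\[
\int h_ie^{y_i}=1,\qquad\Pi\big(c_i(h_ie^{y_i}-1)\big)_{i=1}^n=0.
\]
Thus $v_0=y-\int y$ is a smooth $E$-valued zero of $\mathcal N$. It is the only zero, since $\mathcal N'$ is positive. By the implicit function theorem it depends continuously on $\omega$ in every $\mathcal H^m$.
\smallskip

\noindent\textbf{Step 2. An approximate solution.} Fix an integer $p>n+q$ and put $m=2p+5$. We look for
\[
u_t=v_0+t^{-1}v_1+\dots+t^{-m}v_m.
\]
The coefficient of $t^{-l}$ in the expansion of $t^{-1}\mathcal F_t(u_t)$ is $\mathcal N'(v_0)v_l$ plus a smooth function of mean zero determined by $v_0,\dots,v_{l-1}$. We can therefore choose smooth $v_1,\dots,v_m$ successively so that
\begin{equation}\label{error}
\|\mathcal F_t(u_t)\|_{L^2}\le Ct^{-m}.
\end{equation}

\noindent\textbf{Step 3. The resonant set.} Let $R$ be large and $t\in[R,2R]$. The operators $\mathcal L_t=\mathsf B\Delta+t\mathcal N'(u_t)$ are self-adjoint on $\mathcal H^0$, with domain $\mathcal H^2$ and compact resolvent. They depend analytically on $t$, and in operator norm
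\[
\partial_t\mathcal L_t=\mathcal N'(v_0)+O(t^{-1}).
\]
By Rellich's theorem \cite[Chapter VII, Theorem 3.9]{Ka}, their eigenvalues are given by analytic functions $\lambda_j(t)$. The last formula yields $c\le\lambda_j'\le C$ with $c>0$.

If $|\lambda_j|\le1$ somewhere in $[R,2R]$, then $|\lambda_j(R)|\le CR$. On the span of the corresponding eigenfunctions of $\mathcal L_R$ we have $\|\Delta\phi\|_{L^2}\le CR\|\phi\|_{L^2}$. By Weyl's law there are at most $CR$ such indices $j$. Hence, outside a subset of $[R,2R]$ of measure at most $CR^{1-p}$, all eigenvalues satisfy $|\lambda_j(t)|\geq R^{-p}$. For these $t$ the elliptic estimate gives
\begin{equation}\label{inverse}
\|\mathcal L_t^{-1}\|_{\mathcal H^0\to\mathcal H^2}\le CR^{p+1}.
\end{equation}

\noindent\textbf{Step 4. The correction.} For such $t$, the equation $\mathcal F_t(u_t+\phi)=0$ is equivalent to
\[
\phi=-\mathcal L_t^{-1}\Big(\mathcal F_t(u_t)+t\big[\mathcal N(u_t+\phi)-\mathcal N(u_t)-\mathcal N'(u_t)\phi\big]\Big).
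\]
Consider the ball of radius $r=R^{-p-3}$ in $\mathcal H^2\subset C^0$. By \eqref{inverse}, the right-hand side has Lipschitz constant at most $CR^{p+2}r=C/R$ on this ball. By \eqref{error}, its value at $0$ has norm at most $CR^{p+1-m}=Cr/R$. For large $R$ it is a contraction of the ball, and we obtain a solution of \eqref{toda}.

Integrating over $\omega$, we find that the part of $\mathcal E\cap\mathcal C$ with $R\le t\le2R$ has outer measure at most $CR^{n-p}$. Summation over dyadic intervals gives the estimate in Theorem \ref{dense}. The density statement follows because the complement of $\mathcal C$ in $(0,\infty)^n$ can be given arbitrarily small density.\qed

\section{Appendix: total masses of entire solutions}

The following lemma was used in Proposition \ref{integer}. Its proof is a form of the monodromy argument of \cite{LWYZ,LYZ}, with a flat connection in place of a scalar differential equation.

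\begin{lemma}\label{entire}
Let $U_i$, $i\in J$, solve \eqref{limit} in $\R^2$ with $f_i=0$, where $S$ is finite and all $\sigma(p)$ have nonnegative integer entries. Assume that $e^{U_i}\in L^1(\R^2)$ and $\int_{D(0,r)}|\nabla U_i|\le\Lambda r$ for all $r$. Then $\beta_i=\frac1{4\pi}\int_{\R^2}e^{U_i}$ is an integer for every $i\in J$.
\end{lemma}
\begin{proof}
Set $\beta_i=0$ for $i\notin J$ and $\xi=\beta+\sum_p\sigma(p)$. By \eqref{less}, the integers $\gamma_{i,p}=-(A\sigma(p))_i$ are nonnegative for $i\in J$. Put $Q_i(z)=\prod_p(z-p)^{\gamma_{i,p}}$. By Lemma \ref{sing} and elliptic regularity, $U_i-\log|Q_i|^2$ is smooth on $\mathbb C$.

The functions $V_i(z)=U_i(1/z)-4\log|z|$ solve the same system in a punctured disc, and $\int_{r<|z|<2r}|\nabla V_i|\le Cr$. Hence $V_i\in W^{1,1}$ near $0$, and the only possible source at $0$ is a Dirac mass $4\pi\gamma_{i,\infty}\delta_0$. The flux through large circles gives $\gamma_{i,\infty}=(A\xi)_i-2$. So Lemma \ref{sing} applies, and for $i\in J$ we obtain
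\begin{equation}\label{infty}
(A\xi)_i>1,\qquad|z|^2e^{U_i}\to0,\qquad z\,\partial_zU_i\to-(A\xi)_i\qquad\text{as }z\to\infty.
\end{equation}
In particular $(A\beta)_i=(A\xi)_i+\sum_p\gamma_{i,p}>0$ for $i\in J$. By Lemma \ref{linear}, $(a_{ij})_{i,j\in J}$ is a Cartan matrix of finite type. From now on all indices run over $J$. There is a complex semisimple Lie algebra with Chevalley generators satisfying
\[
[H_j,E_i]=a_{ij}E_i,\qquad[H_j,F_i]=-a_{ij}F_i,\qquad[E_i,F_j]=\delta_{ij}H_i.
\]
Define smooth functions $v_j$ and $q_i$ on $\mathbb C$ by
\[
U_i=\log(4|Q_i|^2)+\sum_ja_{ij}v_j,\qquad q_i=Q_i\exp\Big(\frac12\sum_ja_{ij}v_j\Big).
\]
Then $4|q_i|^2=e^{U_i}$, and the system becomes $\partial_z\partial_{\bar z}v_i=-|q_i|^2$. Put $v=\sum_jv_jH_j$ and
\[
\mathcal A=\tfrac12\partial_zv+\sum_iq_iE_i,\qquad\mathcal B=-\tfrac12\partial_{\bar z}v-\sum_i\bar q_iF_i.
\]
A direct computation gives $\partial_z\mathcal B-\partial_{\bar z}\mathcal A+[\mathcal A,\mathcal B]=0$. Thus $\mathrm d+\mathcal A\dd z+\mathcal B\dd\bar z$ is a smooth flat connection on $\mathbb C$. Its holonomy along each circle $z=re^{\mathrm i\theta}$ is trivial in every finite dimensional representation.

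By \eqref{infty}, $zq_i\to0$ and $z\,\partial_zv_j\to-\beta_j$. So on these circles the connection form converges uniformly to $-\mathrm i\sum_j\beta_jH_j\dd\theta$ as $r\to\infty$. It follows that $\exp(2\pi\mathrm i\sum_j\beta_jH_j)$ is the identity in every such representation. Applying it to the highest weight vector of the $j$-th fundamental representation gives $\beta_j\in\Z$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BJMR} L. Battaglia, A. Jevnikar, A. Malchiodi and D. Ruiz, A general existence result for the Toda system on compact surfaces, Adv. Math. 285 (2015).
\bibitem{Br} G. Bredon, Introduction to compact transformation groups, Academic Press, 1972.
\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991).
\bibitem{CL} C.-C. Chen and C.-S. Lin, Mean field equation of Liouville type with singular data: topological degree, Comm. Pure Appl. Math. 68 (2015).
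\bibitem{CSW} M. Chipot, I. Shafrir and G. Wolansky, On the solutions of Liouville systems, J. Differential Equations 140 (1997).
\bibitem{Co} C. Conley, Isolated invariant sets and the Morse index, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.
\bibitem{CNY} L. Cui, Z. Nie and W. Yang, Affine Toda system of $\mathbf A$ and $\mathbf C^t$ type: compactness and affine Weyl group, arXiv:2305.01221.
\bibitem{CWYZ} L. Cui, J. Wei, W. Yang and L. Zhang, The blow-up analysis on $\mathbf B_2^{(1)}$ affine Toda system: local mass and affine Weyl group, arXiv:2206.10409.
\bibitem{Dj} Z. Djadli, Existence result for the mean field problem on Riemann surfaces of all genuses, Commun. Contemp. Math. 10 (2008).
\bibitem{Ge} K. G\c{e}ba, Degree for gradient equivariant maps and equivariant Conley index, in: Topological nonlinear analysis II, Birkh\"auser, 1997.
\bibitem{Il} S. Illman, Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group, Math. Ann. 233 (1978).
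\bibitem{JKM} A. Jevnikar, S. Kallel and A. Malchiodi, A topological join construction and the Toda system on compact surfaces of arbitrary genus, Anal. PDE 8 (2015).
\bibitem{JLW} J. Jost, C.-S. Lin and G. Wang, Analytic aspects of the Toda system: II. Bubbling behavior and existence of solutions, Comm. Pure Appl. Math. 59 (2006).
\bibitem{KSS} J. Kahn, M. Saks and D. Sturtevant, A topological approach to evasiveness, Combinatorica 4 (1984).
\bibitem{Ka} T. Kato, Perturbation theory for linear operators, 2nd ed., Springer, 1976.
\bibitem{LLWYZ} Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang, The topological degree of the regular $SU(3)$ Toda system, arXiv:2611.20013.
\bibitem{LWYZ} C.-S. Lin, J. Wei, W. Yang and L. Zhang, On rank-2 Toda systems with arbitrary singularities: local mass and new estimates, Anal. PDE 11 (2018).
\bibitem{LYZ} C.-S. Lin, W. Yang and X. Zhong, A priori estimates of Toda systems, I: the Lie algebras of $\mathbf A_n$, $\mathbf B_n$, $\mathbf C_n$ and $\mathbf G_2$, J. Differential Geom. 114 (2020).
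\bibitem{Lu} M. Lucia, A deformation lemma with an application to a mean field equation, Topol. Methods Nonlinear Anal. 30 (2007).
\bibitem{MM} A. Malchiodi and M. Montenegro, Multidimensional boundary layers for a singularly perturbed Neumann problem, Duke Math. J. 124 (2004).
\bibitem{MN} A. Malchiodi and C. B. Ndiaye, Some existence results for the Toda system on closed surfaces, Rend. Lincei Mat. Appl. 18 (2007).
\bibitem{MR13} A. Malchiodi and D. Ruiz, A variational analysis of the Toda system on compact surfaces, Comm. Pure Appl. Math. 66 (2013).
\bibitem{MR15} A. Malchiodi and D. Ruiz, On the Leray--Schauder degree of the Toda system on compact surfaces, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{Mc} C. McCord, On the Hopf index and the Conley index, Trans. Amer. Math. Soc. 313 (1989).
\bibitem{Ol} R. Oliver, Fixed-point sets of group actions on finite acyclic complexes, Comment. Math. Helv. 50 (1975).
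\end{thebibliography}

\end{document}
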